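\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[Critical well-posedness in bounded domains]{A short proof of critical well-posedness for the compressible Navier--Stokes system in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
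We give a short proof of the theorems of Danchin and Tolksdorf on barotropic viscous flows in a smooth bounded domain: local well-posedness for data of critical Besov regularity without vacuum, and global well-posedness with exponential decay near a stable equilibrium.

No resolvent analysis of the linearized system is needed. Up to lower order terms, the density and the harmonic part of the effective viscous flux solve two damped ordinary differential equations.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary. The subject of this paper is the \emph{barotropic compressible Navier--Stokes system}
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0&&\text{in }\R_+\times\Omega,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv\Sigma(\rho,Du)+\nabla P(\rho)=0&&\text{in }\R_+\times\Omega,\\
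&u=0&&\text{on }\R_+\times\partial\Omega,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0)&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, $Du$ is its Jacobian matrix, and
\[\Sigma(\rho,M)=\mu(\rho)(M+M^T)+\lambda(\rho)(\tr M)I.\]
The functions $P,\mu,\lambda$ are smooth on $(0,\infty)$, with $\mu>0$ and $\lambda+2\mu>0$.

\medbreak
Global strong solutions near a constant state go back to Matsumura and Nishida \cite{MN}. Apart from the pressure term, the equations are invariant under $(\rho,u)(t,x)\mapsto(\rho,\ell u)(\ell^2t,\ell x)$. In the whole space, Danchin \cite{D00} solved them in Besov spaces that are critical for this scaling.

Danchin and Tolksdorf \cite{DT} carried the critical theory over to bounded domains. Their main tool is an $L^1$-in-time estimate for the linearized system
\begin{equation}\label{LCNS}
\partial_ta+\dv u=f,\quad \partial_tu+Lu+\nabla a=g,\quad u|_{\partial\Omega}=0,\quad (a,u)|_{t=0}=(a_0,u_0),
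\end{equation}
where $L=-\mu\Delta-\mu'\nabla\dv$ has constant coefficients, $\mu>0$ and $\nu:=\mu+\mu'>0$. To obtain it, they extrapolate $L$ to negative spaces and apply the theorem of Da Prato and Grisvard \cite{DG}. They then locate the spectrum of \eqref{LCNS} by means of Lam\'e systems with complex coefficients and of the Stokes system, and conclude with abstract results on maximal regularity. Kuo and Shibata \cite{KS} later gave another proof of the local-in-time theory, valid also in exterior domains, through resolvent estimates in Besov spaces. They do not treat the global problem.

\medbreak
Our aim is to prove the three theorems of \cite{DT} with much less machinery. We use standard properties of Besov spaces, the classical $L^p$ theory of the real operator $L$, and Ne\v cas' inequality.

The idea is the following. If $\partial_tu$ and $g$ are dropped from \eqref{LCNS}, then $\partial_ta+Sa=f$ with $S=-\dv L^{-1}\nabla$. In the whole space $S=1/\nu$, and the density is damped. In a bounded domain this identity fails, but the operator
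\[\Bigl(S-\frac1{\mu+\nu}\Bigr)\Bigl(S-\frac1\nu\Bigr)\]
gains one derivative. Hence $h=(S-1/\nu)a$ and $a$ solve a triangular system of two damped ordinary differential equations, up to terms that an $L^2$ energy estimate controls.

The ingredients have a history. The gain of regularity belongs to the theory of the Cosserat spectrum \cite{Mi}. Our proof of it adapts the argument of Crouzeix \cite{Cr} for $\dv\Delta^{-1}\nabla$, which Weyers \cite{We} extended to $L^q$. The unknown $u+L^{-1}\nabla a$ is the effective velocity of Haspot \cite{Ha}, in the Dirichlet form used in \cite{SWZ}. The harmonic part of the effective flux has been studied with explicit Green functions, for weak solutions and a small viscosity ratio, in the half-space \cite{Pe} and in the disc \cite{HXY,WZ}. Deriving $L^1$ integrability by real interpolation is the idea of \cite{DG}, and we use it in a form close to \cite{KS}. As in \cite{D10,D14,DT}, the nonlinear problem is treated by Lagrangian coordinates and by freezing the coefficients. Our contribution is to use the Cosserat property in place of the spectral analysis of \eqref{LCNS}, and to shorten the other steps.

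\medbreak
To state the results, write $B^\sigma=B^\sigma_{p,1}(\Omega)$, with norm $\|\cdot\|_\sigma$. For $\sigma>1/p$, let $B^\sigma_D$ be the subspace of functions with zero trace. For a given $s$ and $0<T\le\infty$, set
\begin{align*}
W_T&=W^{1,1}(0,T;B^{s+1}),&\|a\|_{W_T}&=\sup_t\|a\|_{s+1}+\int_0^T\bigl(\|\partial_ta\|_{s+1}+\|a\|_{s+1}\bigr)dt,\\
E_T&=W^{1,1}(0,T;B^s)\cap L^1(0,T;B^{s+2}_D),&\|u\|_{E_T}&=\sup_t\|u\|_s+\int_0^T\bigl(\|\partial_tu\|_s+\|u\|_{s+2}\bigr)dt.
\end{align*}
For the nonlinear problem we always take $s=d/p-1$. A \emph{solution on $[0,T]$}, $T<\infty$, is a pair with $\rho\in C([0,T];B^{d/p})$, $\inf\rho>0$ and $u\in E_T$, which takes the initial values and satisfies the equations in the sense of distributions. We denote by $\bar\rho$ and $\bar u$ the compositions of $\rho$ and $u$ with the flow of $u$, and by $\dot\rho=\partial_t\rho+u\cdot\nabla\rho$ the material derivative.

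\begin{theorem}\label{local}
Let $d-1<p<2d$, let $\rho_0\in B^{d/p}$ with $\inf\rho_0>0$, and let $u_0\in B^{d/p-1}$. Then \eqref{CNS} has a solution on some interval $[0,T]$, $T>0$. It satisfies $(\bar\rho,\bar u)\in W_T\times E_T$ and $\dot\rho\in L^1(0,T;B^{d/p})$, and the mean value of $\rho$ is constant. Two solutions with the same data agree wherever both are defined.
\end{theorem}

The global theory rests on the following linear estimate.

\begin{theorem}\label{linear}
Let $1<p<\infty$ and $\max(\frac1p,\frac dp-\frac d2)-1<s<\frac1p$. Let $(a_0,u_0)\in B^{s+1}\times B^s$ and $(f,g)\in L^1(\R_+;B^{s+1}\times B^s)$, where $a_0$ and $f(t)$ have mean zero. Then \eqref{LCNS} has a unique solution in $W_\infty\times E_\infty$, and $a(t)$ has mean zero. There is $c_0=c_0(\Omega,\mu,\mu')>0$ such that, for $0\le c\le c_0$,
\begin{equation}\label{linest}
\|e^{ct}a\|_{W_\infty}+\|e^{ct}u\|_{E_\infty}\le C\Bigl(\|a_0\|_{s+1}+\|u_0\|_s+\int_0^\infty e^{ct}\bigl(\|f\|_{s+1}+\|g\|_s\bigr)dt\Bigr),
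\end{equation}
with $C=C(p,s,\Omega,\mu,\mu')$.
\end{theorem}

\begin{theorem}\label{global}
Let $d-1<p<2d$ and $P'(1)>0$. There are $\alpha,c,C>0$, depending only on $p,\Omega,P,\lambda,\mu$, with the following property. If $\rho_0$ has mean value $1$ and
\[\delta_0:=\|\rho_0-1\|_{d/p}+\|u_0\|_{d/p-1}\le\alpha,\]
then \eqref{CNS} has a unique global solution, and
\begin{gather}
\|e^{ct}(\bar\rho-1)\|_{W_\infty}+\|e^{ct}\bar u\|_{E_\infty}\le C\delta_0,\label{globL}\\
\sup_{t\ge0}e^{ct}\|\rho-1\|_{d/p}+\int_0^\infty e^{ct}\bigl(\|\rho-1\|_{d/p}+\|\dot\rho\|_{d/p}\bigr)dt+\|e^{ct}u\|_{E_\infty}\le C\delta_0.\label{globE}
\end{gather}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{DT}, the nonlinear theorems are worded with $\partial_t\rho\in L^1(B^{d/p})$, while their proofs establish this for the Lagrangian density. In Eulerian variables the derivative has to be read as $\dot\rho$, as above. Appendix~\ref{appB} shows that the literal reading fails, even for small data.
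\end{remark}

Section~\ref{s2} lists the classical facts that we use. Sections~\ref{s3} and~\ref{s4} treat the Lam\'e system and the linearized system. Global existence is proved in Section~\ref{s5}, and local existence and uniqueness in Section~\ref{s6}. The change of coordinates is justified in Appendix~\ref{appA}.

\section{Some classical background}\label{s2}

Throughout, $1<p<\infty$, the spaces $B^\sigma$ are defined by restriction from $\R^d$, and $W^{-1,p}$ is the dual of $W^{1,p'}_0$. Constants never depend on $T$. For (B1)--(B3), see \cite[Ch.~4]{T78} and \cite[Ch.~2--3]{T83}. For (B4), see \cite[Sec.~2.8]{BCD} and pass to $\Omega$ by extension.

\begin{itemize}
\item[(B1)] The gradient maps $B^{\sigma+1}$ to $B^\sigma$, and functions in $C^\infty(\overline\Omega)$ are multipliers on $B^\sigma$. For $\sigma>0$, one has $z\in B^{\sigma+1}$ if and only if $z,\nabla z\in B^\sigma$, with equivalent norms. The space $C^\infty(\overline\Omega)$ is dense in $B^\sigma$, and so is $C_c^\infty(\Omega)$ if $\sigma<1/p$. Closed balls of $B^\sigma$ are closed under convergence in distributions.
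\item[(B2)] The real method $(\cdot,\cdot)_{\theta,1}$, applied to two of the spaces $B^\sigma$, $W^{k,p}$ with regularities $\sigma_0\ne\sigma_1$, gives $B^{(1-\theta)\sigma_0+\theta\sigma_1}$. Moreover $(L^p,W^{1,p}_0)_{\sigma,1}=B^\sigma$ for $0<\sigma<1/p$.
\item[(B3)] One has $B^{d/p}\subset C(\overline\Omega)$, and $B^\sigma\subset L^2$ if $\sigma>\max(0,d/p-d/2)$. For $0<\sigma<\tau$, the embedding $B^\tau\subset B^\sigma$ is compact, so that for every $\eps>0$
\begin{equation}\label{ehr}
\|z\|_\sigma\le\eps\|z\|_\tau+C_\eps\|z\|_{L^1}.
\end{equation}
\item[(B4)] The product maps $B^{d/p}\times B^\sigma$ to $B^\sigma$ if $-\min(d/p,d/p')<\sigma\le d/p$. If $\Phi$ is smooth on an open interval, then $z\mapsto\Phi(z)$ is bounded and Lipschitz in $B^{d/p}$ on every bounded set of functions with values in a fixed compact subinterval.
\end{itemize}

We need two results on differential operators.

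\begin{itemize}
\item[(L)] For every integer $k\ge0$, $L$ is an isomorphism from $W^{k+2,p}\cap W^{1,p}_0$ onto $W^{k,p}$ \cite{ADN}. With domain $W^{2,p}\cap W^{1,p}_0$, the operator $-L$ generates an analytic semigroup on $L^p$; see \cite{MM} and \cite[App.~A]{D10}.
\item[(N)] If $a\in L^2$ has mean zero, then $\|a\|_{L^2}\le C\|\nabla a\|_{H^{-1}}$ (Ne\v cas; see \cite[Sec.~IV.1]{BF}).
\end{itemize}

On $H^1_0$, the operator $L$ is symmetric and
\begin{equation}\label{coer}
\langle Lz,z\rangle=\mu\|\nabla z\|_{L^2}^2+\mu'\|\dv z\|_{L^2}^2\ge\min(\mu,\nu)\|\nabla z\|_{L^2}^2 .
\end{equation}
By (L), its resolvent is compact and its eigenfunctions are smooth, so its spectrum is positive and independent of $p$. The semigroups on $L^p$ and $L^{p'}$ are consistent and adjoint to each other. Let $\kappa$ be half the first eigenvalue. Analyticity gives $\|L^ke^{-tL}\|_{L^p\to L^p}\le C_ke^{-\kappa t}t^{-k}$. By (L) and interpolation, for $t>0$ and $\sigma>0$,
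\begin{equation}\label{smooth}
\|e^{-tL}g\|_{W^{1,p}}\le Ce^{-\kappa t}t^{-1/2}\|g\|_{L^p},\qquad \|e^{-tL}g\|_\sigma\le Ce^{-\kappa t}t^{-\sigma/2}\|g\|_{L^p}.
\end{equation}

When $c$ and $T$ are fixed, we use the notation
\[[z]_\sigma=\int_0^Te^{ct}\|z(t)\|_\sigma\,dt.\]
Since $\partial_t(e^{ct}z)=e^{ct}(\partial_tz+cz)$, the quantity $\sup_te^{ct}\|z\|_\sigma$ is at most $\|z(0)\|_\sigma+[\partial_tz]_\sigma+c[z]_\sigma$. Also, $\|u\|_{s+1}^2\le C\|u\|_s\|u\|_{s+2}$ by (B2), whence
\begin{equation}\label{L2}
\|u\|_{L^2(0,T;B^{s+1})}\le C\|u\|_{E_T}.
\end{equation}

\section{The Lam\'e system}\label{s3}

\begin{proposition}\label{lame}
Let $1/p-1<s<1/p$, $0<T\le\infty$, $u_0\in B^s$ and $g\in L^1(0,T;B^s)$. There is a unique $u\in E_T$ with $\partial_tu+Lu=g$ and $u(0)=u_0$. For $0\le c\le\kappa$,
\begin{equation}\label{lameest}
\|e^{ct}u\|_{E_T}\le C\bigl(\|u_0\|_s+[g]_s\bigr).
\end{equation}
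\end{proposition}

\begin{proof}
The dual of the first inequality in \eqref{smooth} bounds $e^{-tL}$ from $W^{-1,p}$ to $L^p$. Writing $e^{-tL}=e^{-tL/2}e^{-tL/2}$, we get for $z\in L^p$
\begin{equation}\label{low}
\|e^{-tL}z\|_{s+2}\le Ce^{-\kappa t}t^{-(s+3)/2}\|z\|_{W^{-1,p}}.
\end{equation}
For $z\in C_c^\infty(\Omega)$, insert this in $e^{-tL}z=\int_t^\infty e^{-\tau L}Lz\,d\tau$. As $s>-1$, it follows that $e^{-tL}$ maps $W^{1,p}_0$ to $B^{s+2}$ with norm at most $Ce^{-\kappa t}t^{-(s+1)/2}$. Fix $\sigma$ with $\max(s,0)<\sigma<1/p$. Interpolation with \eqref{smooth} gives
\begin{equation}\label{high}
\|e^{-tL}z\|_{s+2}\le Ce^{-\kappa t}t^{-(s+2-\sigma)/2}\|z\|_\sigma .
\end{equation}
Let $K(r,z)=\inf\{\|z_0\|_{W^{-1,p}}+r\|z_1\|_\sigma:z=z_0+z_1\}$ and $\theta=(1+s)/(1+\sigma)$. For $z\in L^p$, apply \eqref{low} to $z_0$ and \eqref{high} to $z_1$, and substitute $r=t^{(1+\sigma)/2}$. This yields
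\begin{equation}\label{L1}
\int_0^\infty e^{\kappa t}\|e^{-tL}z\|_{s+2}\,dt\le C\int_0^\infty r^{-\theta}K(r,z)\frac{dr}r\le C\|z\|_s,
\end{equation}
because the middle integral is the norm of $(W^{-1,p},B^\sigma)_{\theta,1}=B^s$.

For smooth compactly supported data, Duhamel's formula defines a smooth solution. By \eqref{L1} and Fubini's theorem, $[u]_{s+2}\le C(\|u_0\|_s+[g]_s)$, and the equation then bounds $[\partial_tu]_s$. General data follow by density. Finally, let $u\in E_T$ solve the problem with zero data. For $\varphi\in C_c^\infty(\Omega)$, the function $\tau\mapsto\langle u(\tau),e^{-(t-\tau)L}\varphi\rangle$ has zero derivative on $(0,t)$. Hence $u(t)=0$.
\end{proof}

\begin{corollary}\label{ell}
For every $\sigma>1/p-1$, the operators $L$ and $\Delta$ are isomorphisms from $B^{\sigma+2}_D$ onto $B^\sigma$.
\end{corollary}

\begin{proof}
The Laplacian is the case $\mu'=0$. For $\sigma>0$, interpolate in (L). For $\sigma<1/p$, the formula $L^{-1}z=\int_0^\infty e^{-tL}z\,dt$, estimate \eqref{L1} and density give a bounded right inverse. If $z\in B_D^{\sigma+2}$ and $Lz=0$, then \eqref{lameest} gives $T\|z\|_{\sigma+2}\le C\|z\|_\sigma$ for all finite $T$, so $z=0$.
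\end{proof}

\section{The linearized system}\label{s4}

Let $p$ and $s$ be as in Theorem~\ref{linear}. Then $B^{s+1}\subset L^2$ and $B^{s+2}_D\subset H^1_0$. Set
\[\G=L^{-1}\nabla,\qquad S=-\dv\G,\qquad\gamma_1=\frac1\nu,\qquad\gamma_2=\frac1{\mu+\nu}.\]
By Corollary~\ref{ell}, $\G$ maps $B^{s+1}$ to $B^{s+2}_D$, and $S$ is bounded on $B^{s+1}$. By \eqref{coer},
\begin{equation}\label{GL2}
\|Sa\|_{L^2}\le C\|\G a\|_{H^1}\le C\|a\|_{L^2}.
\end{equation}

\begin{lemma}\label{cosserat}
If $a\in B^{s+1}$ and $h=(S-\gamma_1)a$, then $\|(S-\gamma_2)h\|_{s+2}\le C\|h\|_{s+1}$.
\end{lemma}

\begin{proof}
By density we may take $a\in C^\infty(\overline\Omega)$. All the functions below are then smooth up to the boundary. Taking the divergence of $L\G a=\nabla a$ gives $\nu\Delta Sa=\Delta a$. Thus $h$ is harmonic and, by the same identity, so is $Sh$. Put $z=-\G h$ and $q=h-\mu'Sh$. Then
\[\dv z=Sh,\qquad\mu\Delta z=\nabla q,\qquad\Delta q=0,\qquad\|z\|_{s+2}+\|q\|_{s+1}\le C\|h\|_{s+1}.\]
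Choose $\zeta\in C^\infty(\overline\Omega)$ with $\zeta=0$ and $\nabla\zeta=n$ on $\partial\Omega$, where $n$ is the unit normal, and set
\[\psi=2\mu\,z\cdot\nabla\zeta-\zeta q.\]
This function vanishes on $\partial\Omega$. In its Laplacian the terms $2\mu\Delta z\cdot\nabla\zeta$ and $-2\nabla\zeta\cdot\nabla q$ cancel, leaving
\[\Delta\psi=4\mu\,Dz:D^2\zeta+2\mu\,z\cdot\nabla\Delta\zeta-q\Delta\zeta.\]
Hence $\|\psi\|_{s+3}\le C\|h\|_{s+1}$ by Corollary~\ref{ell}.

On $\partial\Omega$ we have $z=0$, so $\partial_nz\cdot n=\dv z$ there. It follows that
\[\nabla\zeta\cdot\nabla\psi=2\mu\dv z-q=(\mu+\nu)(S-\gamma_2)h\qquad\text{on }\partial\Omega.\]
The right-hand side is a harmonic function in $\Omega$; call it $k$. Corollary~\ref{ell}, applied to $k-\nabla\zeta\cdot\nabla\psi$, gives $\|k\|_{s+2}\le C\|\psi\|_{s+3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
We solve the system on finite intervals and prove a bound independent of their length.

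\subsubsection*{First step: finite intervals}
Given $a\in C([0,T];B^{s+1})$, solve $\partial_tu+Lu=g-\nabla a$ with $u(0)=u_0$, and form $a_0+\int_0^t(f-\dv u)\,d\tau$. By Proposition~\ref{lame}, this map has Lipschitz constant at most $CT$ on $C([0,T];B^{s+1})$. So \eqref{LCNS} is uniquely solvable on intervals of a fixed length, hence in $W_T\times E_T$ for all finite $T$. The mean of $a$ is zero because $\int_\Omega\dv u=0$.

It remains to prove \eqref{linest} on $(0,T)$. Let $c\le\min(\kappa,1/2,\gamma_2/2)$. Subtract from $(a,u)$ the pair $(e^{-t}a_0,u^1)$, where $\partial_tu^1+Lu^1=g-e^{-t}\nabla a_0$ and $u^1(0)=u_0$. This replaces $f$ by $f+e^{-t}a_0-\dv u^1$, which has mean zero. In view of \eqref{lameest}, we may therefore assume that
\[a_0=0,\qquad u_0=0,\qquad g=0.\]
Then $u\in W^{1,1}(0,T;B_D^{s+2})$. Indeed, if $U\in E_T$ solves $\partial_tU+LU=-\nabla\partial_ta$ with $U(0)=0$, uniqueness gives $u=\int_0^tU\,d\tau$. This justifies the computations below.

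\subsubsection*{Second step: the energy estimate}
With $(\cdot,\cdot)$ the scalar product of $L^2$, the equations give
\begin{align*}
\frac d{dt}\bigl(\|a\|_{L^2}^2+\|u\|_{L^2}^2\bigr)&=-2\langle Lu,u\rangle+2(f,a),\\
\frac d{dt}(u,\G a)&=-\langle L\G a,\G a\rangle+(a,\dv u)+\bigl(u,\G(f-\dv u)\bigr).
\end{align*}
By (N) and \eqref{coer}, $\|a\|_{L^2}^2\le C\|L\G a\|^2_{H^{-1}}\le C\langle L\G a,\G a\rangle$. Use also \eqref{GL2} and the inequalities of Poincar\'e and Young. For small $\eps>0$, the functional $H=\|a\|_{L^2}^2+\|u\|_{L^2}^2+\eps(u,\G a)$ is then equivalent to $\|(a,u)\|_{L^2}^2$ and satisfies
\[H'+4c_1H\le C\|f\|_{L^2}\sqrt H,\qquad c_1=c_1(\Omega,\mu,\mu')>0.\]
Set $c_0=\min(\kappa,1/2,\gamma_2/2,c_1)$. As $H(0)=0$, we obtain for $c\le c_0$
\begin{equation}\label{energy}
\int_0^Te^{ct}\|(a,u)\|_{L^2}\,dt\le C[f]_{s+1}.
\end{equation}

\subsubsection*{Third step: the effective velocity}
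The field $w=u+\G a$ belongs to $E_T$, vanishes at $t=0$, and satisfies
\[\partial_tw+Lw=\G(f-\dv u).\]
Fix $\sigma\in(1/p-1,s)$. Corollary~\ref{ell} gives $\|\G\dv u\|_s\le C\|\G\dv u\|_{\sigma+2}\le C\|u\|_{\sigma+2}$. So by \eqref{lameest}, the function $\phi=f-\dv w$ obeys
\begin{equation}\label{phi}
[\phi]_{s+1}\le C\bigl([f]_{s+1}+[u]_{\sigma+2}\bigr).
\end{equation}

\subsubsection*{Last step: two damped equations}
The first equation of \eqref{LCNS} reads $\partial_ta+Sa=\phi$. With $h=(S-\gamma_1)a$, it gives
\[\partial_th+\gamma_2h=(S-\gamma_1)\phi-(S-\gamma_2)h,\qquad\partial_ta+\gamma_1a=\phi-h.\]
Since $c\le\gamma_2/2<\gamma_1/2$ and the initial values vanish, integration yields
\[[h]_{s+1}\le C\bigl([\phi]_{s+1}+[(S-\gamma_2)h]_{s+1}\bigr),\qquad[a]_{s+1}\le C\bigl([\phi]_{s+1}+[h]_{s+1}\bigr).\]
By \eqref{ehr}, Lemma~\ref{cosserat} and \eqref{GL2},
\[\|(S-\gamma_2)h\|_{s+1}\le\eps\|h\|_{s+1}+C_\eps\|a\|_{L^2}.\]
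We absorb the term in $h$ and use \eqref{energy} and \eqref{phi}. Together with \eqref{lameest} for $u$, this gives
\[[a]_{s+1}+\|e^{ct}u\|_{E_T}\le C[a]_{s+1}\le C\bigl([f]_{s+1}+[u]_{\sigma+2}\bigr).\]
Since $\sigma<s$, the last term is removed by \eqref{ehr} and \eqref{energy}. Finally, $\partial_ta=f-\dv u$ bounds $[\partial_ta]_{s+1}$. Letting $T\to\infty$ completes the proof.
\end{proof}

\section{Global well-posedness}\label{s5}

From now on, $d-1<p<2d$, $s=d/p-1$ and $\A=B^{d/p}=B^{s+1}$. Then $s$ lies in the range of Theorem~\ref{linear}, and $d/p<2$. By (B4), $\A$ is an algebra that acts on $B^s$ by multiplication.

Fix $\eta>0$ such that $\|\xi\|_{s+2}\le\eta$ implies $|D\xi|\le1/2$ in operator norm. We call $X=\id+\xi$ \emph{admissible} if $\xi\in B_D^{s+2}$ and $\|\xi\|_{s+2}\le\eta$. Extended by zero, $\xi$ is then a $\frac12$-Lipschitz map on $\R^d$. So $X$ is a bi-Lipschitz bijection of $\R^d$ that fixes every point outside $\Omega$, and hence a $C^1$ diffeomorphism of $\Omega$.

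For a field $v\in L^1(0,T;B_D^{s+2})$ with
\begin{equation}\label{small}
\int_0^T\|v\|_{s+2}\,dt\le\eta,
\end{equation}
the maps $X(t)=\id+\int_0^tv\,d\tau$ are admissible. We set
\[F=DX,\qquad J=\det F\in[2^{-d},2^d],\qquad\cof F=JF^{-T}.\]
By (B4), the maps from $v$ to $F$, $J^{\pm1}$, $F^{-1}$ and $\cof F$ are bounded and Lipschitz from the ball \eqref{small} into $L^\infty(0,T;\A)$. Let $\M(r,F)$ denote the linear map $M\mapsto\Sigma(r,MF^{-1})\cof F$. In Lagrangian coordinates, \eqref{CNS} becomes the single equation
\begin{equation}\label{Lag}
\rho_0\partial_tv=\dv\bigl(\M(\rho_0/J,F)Dv-P(\rho_0/J)\cof F\bigr),\qquad v(0)=u_0.
\end{equation}
The precise statement, proved in Appendix~\ref{appA}, is as follows.

\begin{proposition}\label{equiv}
Let $\rho_0\in\A$ with $\inf\rho_0>0$, let $u_0\in B^s$, and let $T<\infty$.

{\rm(i)} If $v\in E_T$ satisfies \eqref{small} and \eqref{Lag}, then $\rho\circ X=\rho_0/J$ and $u\circ X=v$ define a solution of \eqref{CNS} on $[0,T]$. For almost every $t$,
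\begin{gather*}
\|\rho-1\|_{s+1}\le C\|\rho_0/J-1\|_{s+1},\qquad\|u\|_{s+2}+\|\dot\rho\|_{s+1}\le C\|v\|_{s+2},\\
\|\partial_tu\|_s\le C\bigl(\|v\|_{s+2}+\|v\|_{s+1}^2+\|P(\rho)\|_{s+1}\bigr),
\end{gather*}
where $C$ depends on the data only through bounds for $\|\rho_0\|_{\A}$ and $1/\inf\rho_0$.

{\rm(ii)} Every solution of \eqref{CNS} is of this form on some interval $[0,T']$, $T'>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{global}]
Adding a constant to $P$, and rescaling time and velocity by $\sqrt{P'(1)}$, we may assume that $P(1+z)=z\Pi(z)$ with $\Pi$ smooth and $\Pi(0)=1$. Let $a_0=\rho_0-1$, and let $L$ have coefficients $\mu(1)$ and $\mu'=\lambda(1)+\mu(1)$. Then $\dv(\M(1,I)Dv)=-Lv$.

As second unknown we use $b=\rho_0-J$, which has mean zero, unlike $\bar\rho-1=b/J$. Put
\[r=1+b/J,\qquad Q=\Pi(b/J)F^{-T},\qquad\text{so that}\quad P(r)\cof F=bQ.\]
Consider \eqref{LCNS} for $(b,v)$, with initial values $(a_0,u_0)$ and sources
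\begin{align*}
f&=(I-\cof F):Dv,\\
g&=-a_0\partial_tv+\dv\bigl((\M(r,F)-\M(1,I))Dv-b(Q-I)\bigr).
\end{align*}
Since $\partial_tJ=\cof F:Dv$, the first equation says that $b+J=\rho_0$, that is, $r=\rho_0/J$. The second one is then \eqref{Lag}.

Take $c=c_0$ and $T=\infty$. Let $\mathcal K_R$ be the set of pairs $V=(b,v)$ such that $b(t)$ has mean zero and
\[\|V\|:=\|e^{ct}b\|_{W_\infty}+\|e^{ct}v\|_{E_\infty}\le R.\]
Here $R\le\eta$ is so small that $|b/J|\le1/2$. For $V\in\mathcal K_R$ we have $\int_\Omega J\,dy=|\Omega|$ at all times, so $f=\dv v-\partial_tJ$ has mean zero.

The three coefficients $I-\cof F$, $\M(r,F)-\M(1,I)$ and $Q-I$ vanish at $V=0$. By (B4), they are Lipschitz maps from $\mathcal K_R$ into $L^\infty(\R_+;\A)$, uniformly for small $R$. Each multiplies either $Dv$ or $b$, and $[Dv]_{s+1}+[b]_{s+1}\le C\|V\|$. Therefore, for $V,V'\in\mathcal K_R$,
\[[f(V)-f(V')]_{s+1}+[g(V)-g(V')]_s\le C\bigl(R+\|a_0\|_{\A}\bigr)\|V-V'\|,\]
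and $f(0)=g(0)=0$.

Let $\Psi(V)$ be the solution given by Theorem~\ref{linear} for these sources. If $R$ and $\alpha$ are small, then $\Psi$ is $\frac12$-Lipschitz and $\|\Psi(0)\|\le C\delta_0\le R/2$. So $\Psi$ has a fixed point in $\mathcal K_R$, and it satisfies $\|V\|\le2C\delta_0$.

Proposition~\ref{equiv}(i) now gives a global solution with $\bar u=v$ and $\bar\rho-1=b/J$. Since $\|\partial_t(b/J)\|_{\A}\le C(\|\partial_tb\|_{\A}+\|b\|_{\A}\|v\|_{s+2})$, we get \eqref{globL}. Estimate \eqref{globE} follows from the bounds of that proposition, from \eqref{L2}, and from $\|P(\rho)\|_{\A}\le C\|\rho-1\|_{\A}$. Uniqueness is part of Theorem~\ref{local}, proved next.
\end{proof}

\section{Local existence and uniqueness}\label{s6}

In this section $c=0$. For $\omega=(r,m,\ell)\in\A^3$, set
\[\Sigma_\omega(M)=m(M+M^T)+\ell(\tr M)I,\qquad\cP_\omega v=r\partial_tv-\dv\Sigma_\omega(Dv).\]
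This operator is linear in $\omega$, and (B4) gives
\begin{equation}\label{Pbound}
[\cP_\omega v]_s\le C\|\omega\|_{\A}\|v\|_{E_T}.
\end{equation}

\begin{proposition}\label{variable}
Assume that $r$, $m$ and $\ell+2m$ are positive on $\overline\Omega$. There are $T_0,C>0$ such that, for $T\le T_0$, the map $v\mapsto(v(0),\cP_\omega v)$ is an isomorphism from $E_T$ onto $B^s\times L^1(0,T;B^s)$, and
\begin{equation}\label{apriori}
\|v\|_{E_T}\le C\bigl(\|v(0)\|_s+[\cP_\omega v]_s\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $x_0\in\overline\Omega$, $\chi\in C_c^\infty(\R^d)$ and $\chi_\delta=\chi((\cdot-x_0)/\delta)$ for $0<\delta\le1$. The inequality $\|z\|_{\A}\le C\|z\|_{L^p}^{1-d/(2p)}\|z\|_{W^{2,p}}^{d/(2p)}$ shows that
\begin{equation}\label{cut}
\|\chi_\delta\|_{\A}\le C,
\end{equation}
and that $\|\chi_\delta(z-z(x_0))\|_{\A}=O(\delta)$ for smooth $z$. By density and (B4), $\|\chi_\delta(\omega-\omega(x_0))\|_{\A}\to0$ as $\delta\to0$.

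Take $\chi=1$ near $0$. If $v$ is supported in the interior of $\{\chi_\delta=1\}$, then
\[\cP_\omega v=\cP_{\omega(x_0)}v+\cP_{\chi_\delta(\omega-\omega(x_0))}v.\]
So Proposition~\ref{lame} and \eqref{Pbound} give \eqref{apriori} for all $T$ and all $v$ supported in a small enough neighbourhood of $x_0$.

Cover $\overline\Omega$ by finitely many such neighbourhoods, and take a subordinate smooth partition of unity $(\varphi_j)$. The commutators
\[\cP_\omega(\varphi_jv)-\varphi_j\cP_\omega v=-\dv\Sigma_\omega(v\otimes\nabla\varphi_j)-\Sigma_\omega(Dv)\nabla\varphi_j\]
are bounded in $B^s$ by $C\|v\|_{s+1}$. Summing the estimates for the $\varphi_jv$ gives \eqref{apriori} with the extra term $C[v]_{s+1}$. By \eqref{L2}, this term is at most $C\sqrt T\|v\|_{E_T}$, and it is absorbed for small $T$.

By \eqref{Pbound}, estimate \eqref{apriori} persists for all coefficients near $\omega$, with the same $T_0$ and with $2C$. By compactness, it holds uniformly on the segment from $(1,1,0)$ to $\omega$, along which the positivity assumption is preserved. At $(1,1,0)$ the map is onto by Proposition~\ref{lame}. The method of continuity shows that it is onto at $\omega$.
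\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\cP=\cP_\omega$ with $\omega=(\rho_0,\mu(\rho_0),\lambda(\rho_0))$. Equation \eqref{Lag} reads $\cP v=N(v)$, where
\[N(v)=\dv\bigl((\M(\rho_0/J,F)-\M(\rho_0,I))Dv-P(\rho_0/J)\cof F\bigr).\]
By (B4), the coefficient of $Dv$ and the pressure term are bounded Lipschitz maps from the ball \eqref{small} into $L^\infty(0,T;\A)$. The former vanishes at $v=0$. So if $[v]_{s+2},[v']_{s+2}\le R\le\eta$, then
\begin{equation}\label{N}
[N(v)]_s\le C(R^2+T),\qquad[N(v)-N(v')]_s\le C(R+T)[v-v']_{s+2}.
\end{equation}
Let $\Psi(v)\in E_T$ solve $\cP\Psi(v)=N(v)$ with initial value $u_0$. Let $u_L\in E_{T_0}$ solve $\cP u_L=0$ with the same initial value. Then
\[[\Psi(v)]_{s+2}\le[u_L]_{s+2}+C(R^2+T),\]
and $[u_L]_{s+2}\to0$ as $T\to0$. Choose $R$ small, and then $T$ small. By \eqref{N}, $\Psi$ is a contraction of the closed ball of radius $R$ in $L^1(0,T;B_D^{s+2})$.

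Its fixed point lies in $E_T$ and gives a solution, by Proposition~\ref{equiv}(i). We have $\bar\rho=\rho_0/J\in W_T$, and $\int_\Omega\rho\,dx=\int_\Omega\bar\rho J\,dy=\int_\Omega\rho_0\,dy$.

Now take two solutions with the same data. By Proposition~\ref{equiv}(ii), on a short interval they come from two fixed points of $\Psi$ in that ball, so they agree there. The set of times $t$ such that they agree on $[0,t]$ is closed, by continuity in $\A\times B^s$. It is also open, since the argument can be restarted at any such time.
\end{proof}

\appendix

\section{The change of coordinates}\label{appA}

\begin{lemma}\label{comp}
For admissible $X$ and $\sigma\in\{s+1,s+2\}$, we have $\|z\circ X^{\pm1}\|_\sigma\le C\|z\|_\sigma$, with $C$ independent of $X$.
\end{lemma}

\begin{proof}
The bound holds in $L^p$ and $W^{1,p}$, hence in $B^\sigma$ for $0<\sigma<1$. We have
\[\nabla(z\circ X)=F^T(\nabla z)\circ X,\qquad\nabla(z\circ X^{-1})=(F^{-T}\nabla z)\circ X^{-1}.\]
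By (B1) and (B4), the bound therefore passes from $\sigma$ to $\sigma+1$ whenever $0<\sigma\le d/p$. With one more interpolation for $\sigma=1$, it holds for $0<\sigma<\min(2,1+d/p)$. This range contains $d/p=s+1$, and a further step gives $s+2$.
\end{proof}

The compositions below are measurable in time with values in $L^p$. By Pettis' theorem, they are also measurable in the separable Besov spaces that contain their values.

\begin{proof}[Proof of Proposition~\ref{equiv}]
Suppose that $X=\id+\int_0^tv\,d\tau$ is admissible at all times, that $v=u\circ X\in L^1(B^{s+2})\cap L^2(\A)$, and that $\rho$ is bounded and bounded away from zero. Write a bar for composition with $X$, and let $\Theta=\Sigma(\rho,Du)-P(\rho)I$. For scalar and vector test functions $\varphi$ respectively, the chain rule and the substitution $x=X(t,y)$ give
\begin{align*}
\int_\Omega\rho(\partial_t+u\cdot\nabla)\varphi\,dx&=\int_\Omega J\bar\rho\,\partial_t\bar\varphi\,dy,\\
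\int_\Omega\bigl(\rho u\cdot(\partial_t+u\cdot\nabla)\varphi-\Theta:D\varphi\bigr)dx&=\int_\Omega\bigl(J\bar\rho\,v\cdot\partial_t\bar\varphi-(\bar\Theta\cof F):D\bar\varphi\bigr)dy.
\end{align*}
By mollification, the weak formulations on both sides allow all continuous test functions with compact support in $[0,T)\times\Omega$, bounded gradient and square integrable time derivative. This class contains $\varphi\circ X^{\pm1}$ for smooth $\varphi$. The initial terms agree because $X(0)=\id$. Hence the weak form of \eqref{CNS} is equivalent to $J\bar\rho=\rho_0$ together with the weak form of \eqref{Lag}.

\smallbreak
(i) It remains to check the regularity. Lemma~\ref{comp} gives $u\in L^1(B_D^{s+2})\cap L^2(\A)$ and the bounds for $\rho-1$, for $u$, and for $\dot\rho=-\rho\dv u$.

For smooth $z$, the map $t\mapsto z\circ X(t)^{-1}$ is continuous in $L^1$ and bounded in $B^{s+2}$. By \eqref{ehr}, it is continuous in $\A$. By density and Lemma~\ref{comp}, the same holds for all $z\in\A$. Since $\rho_0/J\in C([0,T];\A)$, we get $\rho\in C([0,T];\A)$.

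The momentum $m=\rho u$ lies in $L^2(\A)$. The equations give
\[\partial_t\rho=-\dv m\in L^2(B^s),\qquad\partial_tm=\dv(\Theta-m\otimes u)\in L^1(B^s).\]
Mollifying $m$ and $\rho$ in time and using (B4), we obtain $\partial_tu=\rho^{-1}(\partial_tm-u\,\partial_t\rho)$ in $L^1(B^s)$, with the stated bound. So $u\in E_T$, and $m(0)=\rho_0u_0$ gives $u(0)=u_0$.

\smallbreak
(ii) Define $X^0=\id$ and $X^{n+1}(t)=\id+\int_0^tu(\tau)\circ X^n(\tau)\,d\tau$. Choose $T'$ with $C\int_0^{T'}\|u\|_{s+2}\,dt\le\eta$, where $C$ is the constant of Lemma~\ref{comp}. By induction, all $X^n(t)$ with $t\le T'$ are admissible.

As $u$ is integrable in time with values in Lipschitz functions, these Picard iterates converge uniformly to the flow $X$ of $u$. By (B1), $X(t)$ is admissible. By Lemma~\ref{comp} and \eqref{L2}, $v=u\circ X$ satisfies \eqref{small} and lies in $L^2(\A)$. The equivalence above gives $\bar\rho=\rho_0/J$ and \eqref{Lag}. The right-hand side of \eqref{Lag} belongs to $L^1(B^s)$ and $1/\rho_0\in\A$, so $v\in E_{T'}$.
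\end{proof}

\section{The Eulerian time derivative of the density}\label{appB}

This appendix is not used in the proofs. It shows that $\dot\rho$ cannot be replaced by $\partial_t\rho$ in Theorems~\ref{local} and~\ref{global}.

\begin{proposition}
Let $x_0\in\Omega$ and $u_0\in C_c^\infty(\Omega)$ with $u_0(x_0)\ne0$. Let $\rho_0=\rho_*-\delta|x-x_0|^{1/3}$, where $\delta>0$ and $\inf\rho_0>0$. Then $\rho_0\in\A$, and the solution of \eqref{CNS} satisfies $\rho\notin W^{1,1}(0,T;C(\overline\Omega))$ for every $T>0$.
\end{proposition}

Such data can be chosen with mean density $1$ and with $\delta_0$ arbitrarily small.

\begin{proof}
By \eqref{cut}, the dyadic piece of $|x-x_0|^{1/3}$ at scale $2^{-j}$ has norm $O(2^{-j/3})$ in $\A$. So $\rho_0\in\A$.

Apply \eqref{apriori} and \eqref{N} to $\cP(v-u_0)=N(v)-\cP u_0$ on $(0,t)$. With $R(t)=\int_0^t\|v\|_{s+2}\,d\tau$, we get $\|v-u_0\|_{E_t}\le C(R(t)^2+t)$. For small $t$ it follows that $R(t)\le Ct$ and $\|v-u_0\|_{E_t}\le Ct$. By \eqref{L2}, the path $x(t)=X(t,x_0)$ and the density then satisfy
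\[|x(t)-x_0-tu_0(x_0)|\le Ct^{3/2},\qquad\|\bar\rho(t)-\rho_0\|_{L^\infty}\le Ct.\]
So for small $\tau$ there are times $0=t_0<\dots<t_n\le\tau$ with $|x(t_{k+1})-x(t_k)|=\tau^2$ and $n\ge|u_0(x_0)|/(2\tau)$. Define $y_k$ by $X(t_{k+1},y_k)=x(t_k)$. Then $|y_k-x_0|\ge\frac23\tau^2$, and
\[\rho(t_k,x(t_k))-\rho(t_{k+1},x(t_k))=\bar\rho(t_k,x_0)-\bar\rho(t_{k+1},y_k)\ge\delta\bigl(\tfrac23\tau^2\bigr)^{1/3}-C\tau.\]
Summing over $k$, the variation of $\rho$ in $C(\overline\Omega)$ over $[0,\tau]$ is at least a positive multiple of $\tau^{-1/3}$. Let $\tau\to0$.
\end{proof}

\end{document}
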